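\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\LH}{\mathcal{L}_{\phi_t^H}}
\newcommand{\NR}{\mathcal{N}}
\newcommand{\Cy}{\mathcal{Z}}
\newcommand{\Ppi}{\mathcal{P}_\pi}
\newcommand{\I}{\mathring{I}}
\newcommand{\hT}{\mathring{T}}
\newcommand{\hPi}{\mathring{\Pi}}
\newcommand{\bm}{\overline{m}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\te}{\tilde{e}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Crit}{\mathrm{Crit}}
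\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multimodal maps with holes from a single tower]{Pressure and escape for multimodal maps with holes from a single tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Demers and Todd on Collet--Eckmann interval maps with small holes. For geometric potentials, we obtain the limiting conditionally invariant measure, an equilibrium state on the survivor set and the formula relating escape to pressure. The Bowen formula and the zero-hole limit follow. The proof uses functions of bounded variation on one Young tower, which is chosen before the hole and is never adapted to it. No condition on the position of the hole is needed for the first three theorems.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $f : I \circlearrowleft$ be an interval map and let $H \subset I$ be a hole through which orbits leave the system. A reference measure $m$ drains away at the exponential rate
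\[
\e(m,H) = - \lim_{n \to \infty} \frac 1n \log m\Big(\bigcap_{i=0}^n f^{-i}(I\setminus H)\Big),
\]
provided the limit exists. For a sufficiently hyperbolic map and a small hole, one expects the surviving mass, once renormalized, to converge to a conditionally invariant measure. One also expects the escape rate to equal the drop in pressure caused by the hole.

For multimodal Collet--Eckmann maps and Lebesgue measure, such results are due to Bruin, Demers and Melbourne \cite{BDM}. Demers and Todd \cite{DT1} established them for the conformal measures of the potentials $-t\log|Df|$ with $t$ near $1$. They also proved a Bowen formula for the survivor set and found the asymptotics of the escape rate as the hole shrinks to a point. Both papers build, for each hole, a Young tower in which that hole is a union of partition elements. This requires conditions on the position of the hole, and much of the work lies in making the estimates uniform over the resulting family of towers.

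The simplest treatment we know is the later paper \cite{DT3}. It removes the conditions on position for $C^3$ maps with negative Schwarzian derivative, and it covers many potentials and growth rates that we do not consider. There the hole is made Markov in a Hofbauer extension cut at its boundary, and a Young tower is built over a first return map in that extension. Both constructions again depend on the hole.

In this paper we prove the main theorems of \cite{DT1} without adapting any construction to the hole. We take one tower for the closed system, from \cite{DHL}, and measure regularity on its elements by variation. A branch of the $n$th iterate of the tower map projects monotonically to $I$ at every intermediate time. A hole with $L$ components therefore cuts it in at most $2L(n+1)$ points, and this linear cost is absorbed by exponential contraction. The result is a Lasota--Yorke inequality valid for all such holes at once (Lemma~\ref{lem:LY}), and then a spectral gap. The rest is read off from the gap. In particular, one counting estimate (Lemma~\ref{lem:count}) gives the upper bounds in both the variational principle and the Bowen formula. We use no result about open systems, no Hofbauer or natural extension, and no thermodynamic formalism for countable shifts.

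Several ingredients are borrowed. The exponential weights on the tower are Young's \cite{Y1}, and weighted variation on a Hofbauer tower goes back to Keller and Nowicki \cite{KN}. Bounded variation is the usual tool for non-Markov holes in uniformly expanding maps \cite{LM, KL2}, and it has been applied to first return maps with holes in \cite{DT2, BDT, WS}. Our perturbation step is a simple case of the argument of Keller and Liverani \cite{KL1}, and Section~\ref{sec:zero} is close in spirit to \cite{KL2}. The use of a dimension bound to discard the measures that a tower does not see comes from \cite{DT1}. That exponential mixing forces preimages of small intervals to shrink exponentially is known from \cite{RL}. What we add is the use of variation on a tower that ignores the hole, and the short deductions this allows.

Section~\ref{sec:setup} fixes the setting and lists the facts about the closed system that we quote, and Section~\ref{sec:results} states the theorems. The inducing scheme is prepared in Section~\ref{sec:tails} and the spectral gap is proved in Section~\ref{sec:LY}. Sections~\ref{sec:accim}--\ref{sec:zero} prove the four theorems in turn.

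\section{Setup}
\label{sec:setup}

\subsection{Multimodal maps with exponential growth}

We take $I=[0,1]$ and work with the maps of \cite{DT1}. Thus $f$ is $C^2$ and topologically mixing, with a finite critical set $\Crit$. Near $c \in \Crit$ it has the form $f(c) \pm |g_c|^{\ell_c}$, where $2 \le \ell_c < \infty$ and $g_c$ is a $C^2$ diffeomorphism vanishing at $c$. Write $\ell_{\max} = \max_c \ell_c$, and let $B_\delta(\cdot)$ denote a $\delta$-neighborhood. The following are assumed for all small $\delta>0$.

\begin{enumerate}
\item[{\bf (C1)}] For some $\kappa, \gamma>0$, we have $|Df^n(x)| \ge \kappa \delta^{\ell_{\max}-1} e^{\gamma n}$ whenever none of $x, \dots, f^{n-1}x$ is in $B_\delta(\Crit)$. The factor $\delta^{\ell_{\max}-1}$ may be omitted if also $x \in f(B_\delta(\Crit))$ or $f^n x \in B_\delta(\Crit)$.
\item[{\bf (C2)}] For some $\Lambda>0$ and $\vartheta_c \in (0, \Lambda/(5\ell_c))$, each $c \in \Crit$ and $k \ge 1$ satisfy $|Df^k(fc)| \ge e^{\Lambda k}$ and $\dist(f^k c, \Crit) > \delta e^{-\vartheta_c k}$.
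\end{enumerate}

A mixing piecewise monotone map is topologically exact \cite[Chapter~2]{Ru}: every nondegenerate interval $J$ has $f^N J = I$ for all large $N$. We put $M = \max |Df| > 1$ and write $|A|$ for Lebesgue measure.

\subsection{Holes}

Fix $L \ge 1$. Let $\Hs(h)$ be the family of all nonempty unions of at most $L$ open subintervals of $I$, each of length at most $h$. For a hole $H$, set $\I = I \setminus H$ and $\I^n = \bigcap_{i=0}^n f^{-i}\I$ for $n \le \infty$. The compact set $\I^\infty$ is the \emph{survivor set}. A probability measure $\eta$ is \emph{conditionally invariant}, with eigenvalue $\lambda$, if $\eta(\I^1 \cap f^{-1}A) = \lambda \eta(A)$ for all Borel sets $A$.

\subsection{Pressure and conformal measures}

Let $\M_f$ be the set of ergodic invariant probability measures. For $\eta \in \M_f$, let $h(\eta)$ be the entropy and let $\chi(\eta) = \int \log|Df| \, d\eta$. For $\mathcal{C} \subset \M_f$ put
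\[
\vf_t = -t\log|Df|, \qquad P_{\mathcal C}(\vf_t) = \sup_{\eta \in \mathcal C} \{ h(\eta) - t\chi(\eta) \}, \qquad p_t = P_{\M_f}(\vf_t), \qquad \phi_t = \vf_t - p_t .
\]
Birkhoff sums are denoted by $S_n\phi_t$. The classes attached to a hole are $\M_f^H = \{ \eta \in \M_f : \eta(H) = 0\}$ and
\[
\G_f^H = \{ \eta \in \M_f^H : \eta(B_\ve(\partial H)) = O(\ve^b) \text{ as } \ve \to 0, \text{ for some } b>0 \}.
\]

The reference measures are those of \cite{DT1}; see \cite{BT, IT} for their construction. For $t$ near $1$, $m_t$ is a $\phi_t$-conformal probability measure, which means that $m_t(fA) = \int_A e^{-\phi_t} \, dm_t$ whenever $f$ is injective on $A$. The measure $\mu_t = g_t^0 m_t \in \M_f$ is an equilibrium state, so $h(\mu_t) + \int \phi_t \, d\mu_t = 0$. For $t=1$, $m_1$ is Lebesgue measure and $p_1=0$.

\subsection{Transfer operators}

The closed and the punctured transfer operators are
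\[
\Lp_{\phi_t}\psi(x) = \sum_{fy=x} e^{\phi_t(y)}\psi(y), \qquad \LH \psi = \Lp_{\phi_t}(1_{\I^1}\psi).
\]
We will see that $m_t$ has no atoms. Conformality then gives $\int \LH^n \psi \, dm_t = \int_{\I^n} \psi \, dm_t$ for $n \ge 1$.

\subsection{Induced maps and Young towers}
\label{ssec:facts}

We quote four facts, none of which involves a hole. Conditions (C1) and (C2) enter only through the first two.

\smallskip
\noindent{\bf (F1)} (D\'iaz-Ordaz, Holland and Luzzatto \cite{DHL}.) \emph{There are an open interval $X$, disjoint open intervals $X_i \subset X$ and integers $\tau_i \ge 1$ such that $F := f^{\tau_i}$ maps $X_i$ diffeomorphically onto $X$. Put $\tau = \tau_i$ on $X_i$ and $\tau = \infty$ elsewhere in $X$. Then $|\{\tau>n\}|$ decays exponentially, $\inf |DF| > 1$, and $\big| \log |DF(x)/DF(y)| \big| \le C|Fx-Fy|$ for $x,y \in X_i$.}

\smallskip
The paper \cite{DHL} also assumes that some critical point has dense preimages, none of them critical. This holds here by exactness and (C2).

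\smallskip
\noindent{\bf (F2)} \emph{There is $\chi_0>0$ such that $\chi(\eta) \ge \chi_0$ for all $\eta \in \M_f$.}

\smallskip
This is the usual consequence of the binding estimate \cite[Lemma~2]{DHL}: for some $\theta>0$, each $x \in B_\delta(\Crit) \setminus \Crit$ has a time $k \ge 1$ with $|Df^k(x)| \ge \kappa^{-1}e^{\theta k}$. Alternating this with (C1) shows that every orbit avoiding $\Crit$ has upper Lyapunov exponent at least $\min\{\theta,\gamma\}$. The remaining orbits carry no invariant measure, since no critical point is periodic.

\smallskip
\noindent{\bf (F3)} (Hofbauer \cite{Ho}.) \emph{If $\eta \in \M_f$ and $\chi(\eta)>0$, then $\log \eta(B_\ve(x))/\log \ve \to h(\eta)/\chi(\eta)$ as $\ve \to 0$, for $\eta$-a.e.\ $x$.}

\smallskip
In particular, such a measure gives no mass to sets of Hausdorff dimension less than $h(\eta)/\chi(\eta)$.

The \emph{Young tower} $\Delta$ over a scheme as in (F1) is the disjoint union of the intervals $\Delta_{\ell,i} = X_i \times \{\ell\}$, $0 \le \ell < \tau_i$. Its base is $\Delta_0 = \bigcup_i \Delta_{0,i}$. The map $f_\Delta$ sends $(x,\ell)$ to $(x,\ell+1)$ if $\ell+1<\tau(x)$, and to $(Fx,0)$ otherwise. The projection $\pi(x,\ell) = f^\ell x$ satisfies $\pi \circ f_\Delta = f \circ \pi$. Let $\bm_t$ be the measure which is a copy of $m_t|_{X_i}$ on each $\Delta_{\ell,i}$.

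\smallskip
\noindent{\bf (F4)} (Young \cite[Theorem~1]{Y2}.) \emph{If $\gcd\{\tau_i\}=1$, then $f_\Delta$ has a mixing invariant probability measure whose density with respect to $\bm_1$ is bounded above and away from zero.}

\section{Main results}
\label{sec:results}

Let $C^p(I)$, $0<p\le 1$, be the space of H\"older functions, and let $BV(I)$ be the space of functions of bounded variation.

\begin{theorem}
\label{thm:accim}
There are $t_0<1<t_1$ depending only on $f$, and $h, C_*>0$ and $\sigma<1$ depending only on $f$ and $L$, such that the following hold for all $t \in [t_0,t_1]$ and $H \in \Hs(h)$.
\begin{enumerate}
\item[(a)] There is a Banach space $\B_t \subset L^1(m_t)$, independent of $H$ and containing $\psi$ and $\psi g_t^0$ for all $\psi \in BV(I)$, on which $\LH$ has a simple eigenvalue $\lambda_t^H \in (0,1)$. The rest of the spectrum lies in a disk of smaller radius. The normalized eigenvector $g_t^H$ defines a conditionally invariant measure $\mu_t^H = g_t^H m_t$ with eigenvalue $\lambda_t^H$.
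\item[(b)] Let $w = 1$ or $w=g_t^0$, and let $\psi \in C^p(I)$ be positive. Then the limit $c_H(\psi w) = \lim_n (\lambda_t^H)^{-n}\int_{\I^n} \psi w \, dm_t$ exists and is positive, and for all $n \ge 1$,
\begin{equation}
\label{eq:limit}
\left| \frac{\LH^n(\psi w)}{|\LH^n(\psi w)|_{L^1(m_t)}} - g_t^H \right|_{L^1(m_t)} \le C_* \, \sigma^{pn/2} \, \frac{|\psi|_{C^p(I)}}{c_H(\psi w)} .
\end{equation}
In particular, $\e(\psi m_t,H) = \e(\psi \mu_t,H) = -\log \lambda_t^H$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:var}
For $t$ and $H$ as in Theorem~\ref{thm:accim},
\begin{equation}
\label{eq:var}
-\e(m_t,H) = P_{\G_f^H}(\vf_t) - p_t = P_{\M_f^H}(\vf_t) - p_t .
\end{equation}
Both suprema are attained by the measure $\nu_t^H \in \G_f^H$ given by
\[
\nu_t^H(\psi) = \lim_{n \to \infty} (\lambda_t^H)^{-n} \int_{\I^n} \psi g_t^H \, dm_t, \qquad \psi \in C^0(I).
\]
Theorem~\ref{thm:accim}(b) remains true for every nonnegative $\psi \in C^p(I)$ with $\nu_t^H(\psi)>0$.
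\end{theorem}

\begin{theorem}
\label{thm:bowen}
For $H \in \Hs(h)$, the function $t \mapsto P_{\G_f^H}(\vf_t)$ has a unique zero $t^*$. It lies in $(t_0,1)$, and $\dim_H(\I^\infty) = t^*$.
\end{theorem}

For the zero-hole limit, let $H_\ve = B_\ve(z)$. If $z$ has prime period $q$, put $s_t = t + q p_t/\log|Df^q(z)|$. We will see that $s_t>0$. Let $\alpha>0$ be the constant of Lemma~\ref{lem:closed}, which depends only on $f$, and consider two conditions on $z$.
\begin{enumerate}
\item[{\bf (P1)}] $\int_{H_\ve} |g_t^0 - b| \, dm_t = o(m_t(H_\ve))$ as $\ve \to 0$, for some constant $b$.
\item[{\bf (P2)}] For some $\delta_z>0$ and $0<\varsigma<\alpha/s_t$, we have $|f^k c - z| \ge \delta_z e^{-\varsigma k}$ for all $c \in \Crit$ and $k \ge 0$.
\end{enumerate}

\begin{theorem}
\label{thm:zero}
Let $t \in [t_0,t_1]$. As $\ve \to 0$,
\[
\frac{\e(m_t,H_\ve)}{\mu_t(H_\ve)} \to
\begin{cases}
1 & \text{for $\mu_t$-a.e.\ $z$,}\\
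1 - e^{S_q\phi_t(z)} & \text{if $z$ has prime period $q$ and satisfies (P1) or (P2).}
\end{cases}
\]
\end{theorem}

\begin{remark}
\label{rmk:compare}
These are Theorems 3.3--3.6 of \cite{DT1}, in the numbering of the arXiv version, without the conditions (H1) and (H2) imposed there on the position of the hole. In addition, $h$ no longer depends on that position or on $p$. The statements of \cite{DT1} about towers that respect the hole are tools which we neither use nor reprove. Three points of formulation deserve mention.
\begin{enumerate}
\item[(i)] We display the factor $c_H(\psi w)$ in \eqref{eq:limit} because the left side is unchanged when $\psi$ is rescaled.
\item[(ii)] Initial densities are nonnegative, as in \cite[Proposition~5.2]{DT1}. For these, the hypothesis $\nu_t^H(\psi g_t^0)>0$ of \cite{DT1} implies $\nu_t^H(\psi)>0$.
\item[(iii)] For periodic $z$, \cite{DT1} assumes that $g_t^0$ is bounded at $z$ and also that an inequality of the form (P2) holds. There $\alpha$ is an unspecified positive constant coming from their towers, and we do not compare its value with ours. The value is irrelevant if $g_t^0$ is bounded near $z$. Indeed, $g_t^0$ is bounded below by Lemma~\ref{lem:lift}, so $g_t^0 = \Lp_{\phi_t}^k g_t^0$ is unbounded near each $f^k c$, $k \ge 1$. The critical orbits then stay away from $z$, and (P2) holds for every $\varsigma$.
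\end{enumerate}
\end{remark}

In the proofs we shrink $[t_0,t_1]$ and $h$ finitely many times. Unless stated otherwise, $C$ and the constants implicit in $\asymp$ and $O(\cdot)$ depend only on $f$ and $L$.

\section{An inducing scheme with uniform tail rates}
\label{sec:tails}

\subsection{Cylinders and aperiodicity}

A \emph{$k$-cylinder} is an interval $Z = \bigcap_{j=0}^{k-1} F^{-j}X_{i_j}$, and $X$ is the $0$-cylinder. The \emph{duration} of $Z$ is $n(Z) = \sum_j \tau_{i_j}$, so $f^{n(Z)}$ maps $Z$ diffeomorphically onto $X$. Let $X^\infty$ be the set of points that lie in a $k$-cylinder for every $k$. It has full Lebesgue measure in $X$.

Since $|DF| \asymp |X_i|^{-1}$ on $X_i$ and $\inf|DF|>1$, the tail bound in (F1) provides $a>0$ with
\begin{equation}
\label{eq:a}
|DF| \ge e^{a\tau}, \qquad \sum_i |X_i| e^{a\tau_i} < \infty .
\end{equation}
Summing the distortion bound along an orbit, we get for $x,y \in Z$ and $n = n(Z)$,
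\begin{equation}
\label{eq:dist}
\Big| \log \frac{Df^n(x)}{Df^n(y)} \Big| \le C|f^nx - f^ny|, \qquad |Z| \asymp |Df^n(x)|^{-1}, \qquad M^{-n} \le \frac{|Z|}{|X|} \le e^{-an}.
\end{equation}

The next lemma is a standard adjustment, which we include for completeness.

\begin{lemma}
\label{lem:gcd}
The scheme in (F1) can be chosen with $\gcd\{\tau_i\} = 1$.
\end{lemma}

\begin{proof}
Let $d = \gcd\{\tau_i\}$ and $Z_0 = X_1 \cap F^{-1}X_1$. Choose $N \equiv 1 \pmod d$ with $f^N Z_0 = I$, and $y \in Z_0$ with $Df^N(y) \ne 0$ and $f^Ny \in X^\infty$. A small enough cylinder $Z \ni f^N y$ pulls back diffeomorphically to an interval $J$ with $y \in J \subset Z_0$. The branch $f^{N+n(Z)} : J \to X$ is then expanding and satisfies a distortion bound as in (F1).

Form a new scheme from this branch and the maximal cylinders disjoint from $J$. These fill $X$ up to a null set. Each such cylinder has the form $Z' \cap F^{-k}X_i$, where $Z'$ is one of at most two $k$-cylinders containing an endpoint of $J$. By \eqref{eq:a} and \eqref{eq:dist}, the sum of $|Z|e^{an(Z)/2}$ over them is at most $C\sum_k e^{-ak/2}\sum_i |X_i|e^{a\tau_i/2} < \infty$. So (F1) holds for the new scheme. Its return times include $\tau_i$ for $i \neq 1$, $\tau_1+\tau_2$, and $N+n(Z) \equiv 1 \pmod d$.
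\end{proof}

We fix such a scheme for the rest of the paper, with $a$ as in \eqref{eq:a}. We also put $\beta = a/4$ and fix $N$ with $f^N X = I$.

\subsection{What the scheme does not see}

Let $\NR$ be the set of points of $I$ whose orbit never meets $X^\infty$. By (F2) and $p_1=0$, we have $|p_t| \le |t-1|\log M$.

\begin{lemma}
\label{lem:unseen}
There is $D<1$ with $\dim_H(\NR) \le D$. Moreover, there is $\kappa_0>0$ such that, for $t$ near $1$, every $\eta \in \M_f$ with $h(\eta) + \int \phi_t \, d\eta > -\kappa_0$ has no atoms and satisfies $\eta(X^\infty)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dist}, at most $M^n$ of the $X_i$ have $\tau_i \le n$. Hence $K = \{\tau=\infty\}$ is covered by at most $M^n+1$ intervals $J$ of total length at most $Ce^{-an}$. H\"older's inequality gives $\sum_J |J|^s \le C(M^{1-s}e^{-as})^n$ for $0<s<1$. Thus $\dim_H(K) \le D := \log M/(a+\log M)$. The same bound holds for $X \setminus X^\infty = \bigcup_{k \ge 0} F^{-k}K$, and so for $\NR \subset f^N(X \setminus X^\infty)$.

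Put $\kappa_0 = (1-D)\chi_0/2$. Take $t_0>D$ and $[t_0,t_1]$ so short that $(t-D)\chi_0 + p_t \ge \kappa_0$ on it. If $h(\eta) \le D\chi(\eta)$, then $h(\eta) + \int\phi_t \, d\eta \le -\kappa_0$. Otherwise (F3) shows that $\eta$ has no atoms and that $\eta(\NR)=0$. Invariance then gives $\eta(X^\infty)>0$.
\end{proof}

\subsection{Tails for the conformal measures}

\begin{proposition}
\label{prop:tails}
For $t \in [t_0,t_1]$, the measure $m_t$ has full support and no atoms, and $m_t(X \setminus X^\infty)=0$. For each cylinder $Z$ of duration $n$,
\begin{equation}
\label{eq:mZ}
m_t(Z) \asymp e^{S_n\phi_t}\big|_Z \asymp |Z|^te^{-np_t} \le C|Z|e^{2\beta n}.
\end{equation}
Consequently $m_t(Z) \le Ce^{-2\beta n}$ and $\sum_i m_t(X_i)e^{2\beta\tau_i} \le C$.
\end{proposition}

\begin{proof}
Conformality gives $1 = m_t(f^NX) \le Cm_t(X)$. In the same way, every open interval has positive measure. The comparisons in \eqref{eq:mZ} now follow from conformality and \eqref{eq:dist}. Also $|Z|^{t-1}e^{-np_t} \le CM^{2|t-1|n}$, which is at most $Ce^{2\beta n}$ for $t$ near $1$. The two consequences follow from \eqref{eq:a} and \eqref{eq:dist}.

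Suppose that $m_t(\tau=\infty)>0$. By bounded distortion, a fixed proportion of the mass of each $k$-cylinder then lies outside all $(k+1)$-cylinders, so $m_t(X^\infty)=0$. This is impossible, because $\mu_t \ll m_t$ and $\mu_t(X^\infty)>0$ by Lemma~\ref{lem:unseen}. Hence $m_t(\tau = \infty)=0$, and $m_t(X \setminus X^\infty)=0$ by conformality. There are no atoms in $X^\infty$, since $m_t(Z) \le Ce^{-2\beta n(Z)}$. By conformality again, there are none in $I = f^NX$.
\end{proof}

\section{The transfer operator on the tower with holes}
\label{sec:LY}

We now usually drop $t$ from the notation, and write $|\cdot|_1$ for the norm of $L^1(\bm)$ or $L^1(m)$. The transfer operator $T=T_t$ of $f_\Delta$ with respect to $\bm$ is given by
\[
Tu(x,\ell) = u(x,\ell-1) \quad (\ell \ge 1), \qquad Tu(x,0) = \sum_i e^{S_{\tau_i}\phi(x_i)}u(x_i,\tau_i-1),
\]
where $x_i$ is the $F$-preimage of $x$ in $X_i$. It preserves integrals by Proposition~\ref{prop:tails}. For a hole $H$, put $\hT u = T(u \cdot 1_{\I^1}\circ\pi)$, so that $\hT^n u = T^n(u \cdot 1_{\I^n}\circ\pi)$. Define $\Ppi : L^1(\bm) \to L^1(m)$ by $(\Ppi u)m = \pi_*(u\bm)$. Then
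\begin{equation}
\label{eq:commute}
\Ppi T = \Lp_{\phi}\Ppi, \qquad \Ppi\hT = \LH\Ppi, \qquad \Ppi(u \cdot \psi\circ\pi) = \psi\,\Ppi u .
\end{equation}

For an interval $J$, let $\|v\|_{BV(J)} = \sup_J|v| + \var_J v$. We identify functions that differ on a countable set, and use the version of least norm. This norm is submultiplicative and is unchanged by a monotone change of variable. Let $\B$ be the Banach space of functions on $\Delta$ with
\[
\|u\| := \sup_{\ell,i} e^{-\beta\ell}\|u\|_{BV(\Delta_{\ell,i})} < \infty .
\]
It depends neither on $t$ nor on $H$. By Proposition~\ref{prop:tails}, it embeds in $L^1(\bm)$ with $|u|_1 \le C\|u\|$. Helly's theorem shows that its unit ball is precompact in $L^1(\bm)$. Since $\pi$ is monotone on each $\Delta_{\ell,i}$,
\begin{equation}
\label{eq:mult}
\|u \cdot \psi\circ\pi\| \le \|\psi\|_{BV(I)}\|u\| .
\end{equation}

\subsection{One inequality for all holes}

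\begin{lemma}
\label{lem:LY}
Let $H$ be a union of at most $L$ intervals of any size, possibly empty. For $t \in [t_0,t_1]$, $u \in \B$ and $n \ge 1$,
\[
\|\hT^nu\| \le Cn^2\big(e^{-\beta n}\|u\| + |u|_1\big).
\]
\end{lemma}

\begin{proof}
Consider first the base. The branches of $f_\Delta^n$ that end there are the sets $Z \times \{\ell\} \subset \Delta_{\ell,i}$, where $Z \subset X_i$ is a cylinder of duration $n+\ell$. They are pairwise disjoint. Each contributes to $\hT^nu(\cdot,0)$ the function
\[
e^{S_{n+\ell}\phi} \cdot \prod_{k=\ell}^{\ell+n} 1_{\I}\circ f^k \cdot u(\cdot,\ell) \qquad \text{on } Z,
\]
carried to $X$ by the monotone map $f^{n+\ell}$. The first factor has $BV(Z)$ norm at most $Cm(Z)$, by \eqref{eq:dist} and \eqref{eq:mZ}. Each $f^k$ in the product is monotone on $Z$, so the product has at most $2L(n+1)$ jumps. This is the only way in which the hole enters. The contribution therefore has $BV(X)$ norm at most
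\[
Cn \, m(Z)\|u(\cdot,\ell)\|_{BV(Z)} \le Cn\Big( 2m(Z)\var_Z u(\cdot,\ell) + \int_Z |u(\cdot,\ell)| \, dm \Big).
\]

The integrals add up to at most $|u|_1$. The cylinder $FZ$ has duration $n+\ell-\tau_i$, so $m(Z) \le Cm(X_i)e^{-\beta(n+\ell-\tau_i)}$. For fixed $\ell$ and $i$, the variations add up to at most $e^{\beta\ell}\|u\|$. The sum of all the terms $m(Z)\var_Z u(\cdot,\ell)$ is thus at most $Ce^{-\beta n}\|u\|\sum_i \tau_ie^{\beta\tau_i}m(X_i)$. By Proposition~\ref{prop:tails},
\[
\|\hT^nu(\cdot,0)\|_{BV(X)} \le Cn\big(e^{-\beta n}\|u\| + |u|_1\big).
\]

On $\Delta_{\ell,i}$, the function $\hT^nu$ is obtained from $\hT^{n-\ell}u(\cdot,0)$ if $\ell<n$, and from $u(\cdot,\ell-n)$ if $\ell \ge n$. In both cases one multiplies by at most $n+1$ factors $1_{\I}\circ f^k$ with $k \le \ell$. This costs another factor $Cn$, and the weight $e^{-\beta\ell}$ gives the stated bound.
\end{proof}

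\subsection{The closed system}

\begin{lemma}
\label{lem:closed}
There is $\alpha \in (0,\beta]$ such that, for $t \in [t_0,t_1]$, $T_t$ has an invariant probability density $\tg = \tg_t \in \B$ with $\tg \asymp 1$ and $\|\tg\| \le C$. With $\Pi u = \tg\int u \, d\bm$, we have $\|T^n - \Pi\| \le Ce^{-\alpha n}$.
\end{lemma}

\begin{proof}
Let $t=1$. Apply Lemma~\ref{lem:LY} with $H=\emptyset$. Since the unit ball of $\B$ is precompact in $L^1$, Hennion's theorem \cite{He} bounds the essential spectral radius of $T_1$ by $e^{-\beta}$. The number $1$ is in the spectrum, because $T_1$ preserves integrals. By (F4), $T_1^nu$ converges weakly in $L^1$ to $\int u \, d\bm_1$ times the invariant density. So $1$ is a simple eigenvalue and there is no other spectrum of modulus at least $1$. This proves the lemma for $t=1$.

Next,
\[
\|T_t - T_1\| \le \sum_i e^{\beta\tau_i}\big\|e^{S_{\tau_i}\phi_t} - e^{S_{\tau_i}\phi_1}\big\|_{BV(X_i)} .
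\]
Each term tends to zero as $t \to 1$ and is at most $C|X_i|e^{3\beta\tau_i}$, so $T_t \to T_1$ in norm. The spectral gap therefore persists near $t=1$, with uniform constants. The leading eigenvalue remains $1$, with eigenfunctional $\bm_t$. The projection $m_t(X)\tg_t$ of $1_{\Delta_0}$ is close in norm to $m_1(X)\tg_1$. Hence $\|\tg_t\| \le C$ and $\tg_t \asymp 1$ on the base. Finally, invariance gives $\tg_t(x,\ell) = \tg_t(x,0)$.
\end{proof}

\begin{lemma}
\label{lem:lift}
Let $t \in [t_0,t_1]$ and $r = \alpha/\log M$.
\begin{enumerate}
\item[(a)] There is $\te \in \B$ with $\te \ge 0$, $\|\te\| \le C$ and $\Ppi\te = 1$. Also $\Ppi\tg = g^0 \ge C^{-1}$.
\item[(b)] Let $J \subset I$ be an interval and $n \ge 0$. If $n=0$ or $|f^nJ| \le |X|/2$, then
\[
\int_{\pi^{-1}J}|u| \, d\bm \le Ce^{-\alpha n}|f^nJ|^r\|u\| \qquad \text{for all } u \in \B .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
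(a) Since $f^NX=I$, there are finitely many intervals $J_j \subset X$ on which $f^N$ is monotone and whose images partition $I$, up to a finite set. Put $v = \sum_j 1_{J_j}e^{-S_N\phi}$, so that $\Lp_\phi^Nv=1$ a.e. The derivative of $|Df|^t$ is $O(|Df|^{t-1})$, which is uniformly integrable for $t$ near $1$ because the critical points are non-flat. Hence $\|v\|_{BV(I)} \le C$. Regard $v$ as a function on $\Delta_0$ and set $\te = T^Nv$. Then $\Ppi\te=1$ by \eqref{eq:commute}.

From $v \le C\tg$ we get $\te \le C\tg$, and so $\Ppi\tg \ge C^{-1}$. Thus $\pi_*(\tg\bm)$ is an invariant probability measure equivalent to $m$, and it is ergodic by Lemma~\ref{lem:closed}. As $\mu \ll m$ is invariant, it equals $\mu$.

(b) Since $|u|_1 \le C\|u\|$, we may assume $0<|f^nJ| \le |X|/2$. Let $k \ge 0$ be maximal with $M^k|f^nJ| \le |X|/2$, and put $v = |u| \cdot 1_J\circ\pi$. Then $\|v\| \le 3\|u\|$. The function $T^{n+k}v$ vanishes on the part of the base outside $f^{n+k}J$, which has positive measure. On that part, Lemma~\ref{lem:closed} reads $\tg\int v \, d\bm \le Ce^{-\alpha(n+k)}\|v\|$. It remains to note that $\tg \asymp 1$ and $e^{-\alpha k} \le C|f^nJ|^r$.
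\end{proof}

\subsection{A spectral gap for the open system}

\begin{proposition}
\label{prop:gap}
There are $h>0$ and $\sigma<1$ with the following property. For $t \in [t_0,t_1]$ and $H \in \Hs(h)$, there are $\lambda \in [\frac12,1]$, a probability density $\tg^H \in \B$ with $\hT\tg^H = \lambda\tg^H$, and a positive functional $c_H$ on $\B$, such that
\begin{equation}
\label{eq:gap}
\|\lambda^{-k}\hT^ku - c_H(u)\tg^H\| \le C\sigma^k\|u\|, \qquad \|\lambda^{-k}\hT^k\| \le C \qquad (k \ge 1).
\end{equation}
Moreover $1-\lambda \le C\mu(H) \le Ch^r$, and $c_H(\tg) \to 1$ as $\mu(H) \to 0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:lift}(b) gives $\mu(H) \le Ch^r$ and
\[
|\hT^nu - T^nu|_1 \le \sum_{k=0}^n \int_{\pi^{-1}H}T^k|u| \, d\bm \le Cnh^r\|u\| .
\]
So $v = (\hT^n - \Pi)u$ satisfies $|v|_1 \le C(e^{-\alpha n} + nh^r)\|u\|$ and $\|v\| \le Cn^2\|u\|$. Applying Lemma~\ref{lem:LY} to $v$, we obtain
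\begin{equation}
\label{eq:rankone}
\|\hT^{2n} - R\| \le Cn^4(e^{-\alpha n} + h^r), \qquad \text{where } R = \hT^n\Pi .
\end{equation}

The operator $R$ has rank one and norm at most $Cn^2$. It satisfies $R^2 = \omega R$ with $\omega = \mu(\I^n) \ge 1 - Cnh^r$, so
\[
(\zeta-R)^{-1} = \zeta^{-1} + \zeta^{-1}(\zeta-\omega)^{-1}R .
\]
If $\omega \ge \frac78$, this resolvent has norm at most $Cn^2$ on $\Omega = \{\zeta \in \mathbb{C} : |\zeta| \ge \frac14, \ |\zeta-1| \ge \frac14\}$. Fix $n$ large, and then $h$ small, so that $\omega \ge \frac78$ and the product of this bound with \eqref{eq:rankone} is at most $\frac12$.

By the Neumann series, the operators $R + s(\hT^{2n}-R)$, $0 \le s \le 1$, have uniformly bounded resolvents on $\Omega$. Their spectral projections for the disk $|\zeta-1|<\frac14$ vary continuously with $s$, so all have rank one. Let $\hPi$ be the projection for $s=1$. Cauchy's formula gives $\|\hPi\| \le C$ and $\|\hT^{2nk}(1-\hPi)\| \le C4^{-k}$. As $\hT$ commutes with $\hPi$, we have $\hT\hPi = \lambda\hPi$ for some $\lambda$ with $|\lambda^{2n}-1|<\frac14$. Therefore $\|\lambda^{-k}\hT^k - \hPi\| \le C\sigma^k$, with $\sigma = 3^{-1/(2n)}$.

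Since $\hT$ is a positive operator and the nonnegative functions span $\B$, this convergence forces $\lambda>0$ and $\hPi \ge 0$. Writing $\hPi u = c_H(u)\tg^H$ gives \eqref{eq:gap}. Also $\lambda \le 1$, because $\hT$ does not increase the $L^1$ norm.

Finally, integrate \eqref{eq:gap} with $u=\tg$:
\[
1-(k+1)\mu(H) \le \mu(\I^k) = \lambda^k\big(c_H(\tg) + O(\sigma^k)\big) \le \min\{1, C\lambda^k\} .
\]
Taking $k = \lfloor 1/(4\mu(H)) \rfloor$ gives $-\log\lambda \le C\mu(H)$. Taking $k = \lceil \mu(H)^{-1/2} \rceil$ then gives $c_H(\tg) \to 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:accim}}
\label{sec:accim}

\subsection{Projecting the gap}

Let $\B_t = \Ppi\B$, with the quotient norm. By \eqref{eq:commute}, \eqref{eq:mult} and Lemma~\ref{lem:lift}(a), it contains $1$ and $g^0$, and multiplication by a function in $BV(I)$ is bounded on it. Put $g^H = \Ppi\tg^H$. The number $c_H(u) = \lim_n \lambda^{-n}\int_{\I^n}\Ppi u \, dm$ depends only on $\Ppi u$, so $c_H$ descends to $\B_t$. Passing to the quotient in \eqref{eq:gap} gives
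\begin{equation}
\label{eq:gapI}
\|\lambda^{-n}\LH^n\psi - c_H(\psi)g^H\|_{\B_t} \le C\sigma^n\|\psi\|_{\B_t} .
\end{equation}
This is the spectral assertion in (a), with $\lambda_t^H = \lambda$. The equation $\LH g^H = \lambda g^H$ says that $\mu^H = g^Hm$ is conditionally invariant. Since $\mu$ is ergodic and equivalent to $m$, and $m(H)>0$, we have $m(\I^\infty)=0$. So $\lambda^n = \mu^H(\I^n) \to 0$ and $\lambda<1$. This proves (a).

\subsection{Measures on the survivor set}

Let $w$ be one of $1$, $g^0$, $g^H$. By \eqref{eq:gapI}, the measures $\lambda^{-n}1_{\I^n}w\,m$ have bounded mass, and their integrals against any $\psi \in BV(I)$ converge to $c_H(\psi w)$. They therefore converge weakly to a measure on $\I^\infty$. We write $c_H(\psi w)$ also for the integral of a continuous $\psi$ against this limit. Denote the limit by $m^H$ when $w=1$, and by $\nu = \nu_t^H$ when $w=g^H$. Note that $\nu$ is a probability measure.

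\begin{lemma}
\label{lem:nu}
We have $\nu \ll m^H$. There are $C_H, b>0$, which may depend on $t$ and $H$, such that $\nu(J) \le C_H|J|^b$ for all intervals $J$.
\end{lemma}

\begin{proof}
By \eqref{eq:gap} and $\lambda \ge \frac12$,
\begin{equation}
\label{eq:interp}
|c_H(u)| \le 2^n|u|_1 + C\sigma^n\|u\| \qquad \text{for all } u \in \B, \ n \ge 1 .
\end{equation}
Given $J$, take a continuous $\psi \ge 1_J$ with $\|\psi\|_{BV(I)} \le 3$, supported in an interval of length at most $3|J|$. Apply \eqref{eq:interp} and Lemma~\ref{lem:lift}(b) to $\tg^H \cdot \psi\circ\pi$. This gives $\nu(J) \le C(2^n|J|^r + \sigma^n)\|\tg^H\|$, and choosing $2^n \asymp |J|^{-r/2}$ proves the second claim.

Let $u_k$ be the restriction of $\tg^H$ to the finitely many $\Delta_{\ell,i}$ with $\tau_i \le k$. On these, $|Df^\ell| \ge |DF|M^{-k} \ge M^{-k}$, so $\Ppi u_k$ is bounded by some constant $C_k$. For Lipschitz $\psi$ with $0 \le \psi \le 1$, positivity of $c_H$ gives
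\[
\nu(\psi) \le C_k\,m^H(\psi) + c_H(\tg^H-u_k).
\]
By regularity, the same holds for indicators of Borel sets. The functions $\tg^H-u_k$ are bounded in $\B$ and tend to zero in $L^1$. So $c_H(\tg^H-u_k) \to 0$ by \eqref{eq:interp}, and $\nu \ll m^H$.
\end{proof}

\subsection{Pushing forward H\"older densities}

Let $w \in \{1,g^0\}$ and $\psi \in C^p(I)$. Let $\psi_k$ interpolate $\psi$ linearly on $k$ equal intervals. Then $|\psi-\psi_k|_\infty \le Ck^{-p}|\psi|_{C^p}$ and $\|\psi_k\|_{BV(I)} \le Ck|\psi|_{C^p}$. Apply \eqref{eq:gapI} to $\psi_kw$, and bound the contribution of $\psi-\psi_k$ using $\lambda^{-n}\int_{\I^n}w \, dm \le C$. With $k = \lceil\sigma^{-n/2}\rceil$, this gives
\begin{equation}
\label{eq:holder}
\big|\lambda^{-n}\LH^n(\psi w) - c_H(\psi w)g^H\big|_1 \le C(k\sigma^n + k^{-p})|\psi|_{C^p} \le C\sigma^{pn/2}|\psi|_{C^p}.
\end{equation}

Suppose now that $\psi \ge 0$ and $\nu(\psi)>0$, which is automatic if $\psi>0$. Then $m^H(\psi)>0$ by Lemma~\ref{lem:nu}. Since $w \ge C^{-1}$, it follows that $c_H(\psi w)>0$. Normalizing \eqref{eq:holder} gives \eqref{eq:limit}, and integrating it gives the escape rate. This proves (b), together with the last assertion of Theorem~\ref{thm:var}. \qed

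\section{Proof of Theorem~\ref{thm:var}}
\label{sec:var}

\subsection{The equilibrium state}

For Lipschitz functions $\psi_1$ and $\psi_2$, the definition of $\nu$ gives
\[
\nu(\psi_1 \cdot \psi_2\circ f^k) = c_H\big(\psi_2 \cdot \lambda^{-k}\LH^k(\psi_1g^H)\big).
\]
Taking $\psi_1=1$ shows that $\nu$ is invariant. By \eqref{eq:gapI}, the right side tends to $\nu(\psi_1)\nu(\psi_2)$ as $k \to \infty$, so $\nu$ is mixing. It is supported on $\I^\infty$, and Lemma~\ref{lem:nu} shows that $\nu \in \G_f^H$.

\begin{lemma}
\label{lem:lower}
$h(\nu) + \int\phi \, d\nu \ge \log\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal{P}_n$ be the collection of open intervals into which $I$ is cut by $\bigcup_{j<n}f^{-j}\Crit$. For $W \in \mathcal{P}_n$ and $k \ge n$, conformality gives
\[
\int_{W\cap\I^k}e^{-S_n\phi} \, dm = m\big(f^n(W\cap\I^k)\big) \le m(\I^{k-n}).
\]
Multiply by $\lambda^{-k}$ and let $k \to \infty$. Since $W$ is open and $e^{-S_n\phi}$ is continuous, we get $\int_We^{-S_n\phi} \, dm^H \le \lambda^{-n}m^H(I)$. Hence the functions
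\[
G_n = \sum_{W \in \mathcal{P}_n}\nu(W)\,1_W\,\lambda^ne^{-S_n\phi}
\]
satisfy $\int G_n \, dm^H \le m^H(I)$. By the Borel--Cantelli lemma, $G_n \le n^2$ for all large $n$, at $m^H$-a.e.\ point and therefore at $\nu$-a.e.\ point. On the other hand, $\nu$ has no atoms, so the theorems of Shannon--McMillan--Breiman and Birkhoff give
\[
\tfrac1n\log G_n \to -h(\nu,\mathcal{P}_1) + \log\lambda - \int\phi \, d\nu \qquad \nu\text{-a.e.}
\]
This limit is at most $0$, and $h(\nu) \ge h(\nu,\mathcal{P}_1)$.
\end{proof}

\subsection{Volume estimate}

Put $Y = (X^\infty\cap\I^\infty)\setminus\bigcup_{k \ge 0}f^{-k}\partial H$. The set removed here is countable. Let $\Cy_n$ be the collection of cylinders of duration $n$ that meet $Y$. It does not depend on $t$, and each point of $Y$ lies in an element of $\Cy_n$ for infinitely many $n$. Only a tiny part of such a cylinder may survive, but the whole cylinders can still be counted.

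\begin{lemma}
\label{lem:count}
$\sum_{Z \in \Cy_n}m(Z) \le Cn\lambda^n$ for all $n \ge 1$.
\end{lemma}

\begin{proof}
The points of $\bigcup_{k=0}^nf^k(\partial H)$ cut $X$ into at most $2L(n+1)+1$ open intervals $U$. Given $Z \in \Cy_n$, let $W$ be a component of the nonempty open set $Z\cap\bigcap_{k=0}^nf^{-k}(I\setminus\overline H)$. An endpoint of $W$ is either an endpoint of $Z$ or is mapped to $\partial H$ by some $f^k$ with $k \le n$. So $f^nW$ contains one of the intervals $U$.

On that interval, the branch $Z$ contributes at least $C^{-1}m(Z)$ to $\hT^n1_{\Delta_0}(\cdot,0)$, by \eqref{eq:mZ}. This function is at most $C\lambda^n$ a.e., by \eqref{eq:gap}. Hence the cylinders assigned to any one $U$ have total measure at most $C\lambda^n$.
\end{proof}

\begin{lemma}
\label{lem:upper}
$h(\eta) + \int\phi \, d\eta \le \log\lambda$ for every $\eta \in \M_f^H$.
\end{lemma}

\begin{proof}
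Take $h$ so small that $\log\lambda>-\kappa_0$. Suppose that $h(\eta)+\int\phi \, d\eta > \log\lambda+\ve$ for some $\ve>0$. Then $\eta(Y)>0$ by Lemma~\ref{lem:unseen}. For $\eta$-a.e.\ $x \in Y$, consider the cylinders $Z \in \Cy_n$ that contain $x$. As $n \to \infty$, Birkhoff's theorem, \eqref{eq:dist}, \eqref{eq:mZ} and (F3) give
\[
|Z| = e^{-n(\chi(\eta)+o(1))}, \qquad m(Z) = e^{n(\int\phi\,d\eta+o(1))}, \qquad \eta(Z) \le e^{-n(h(\eta)+o(1))} .
\]
So $\eta$-a.e.\ $x \in Y$ lies, for infinitely many $n$, in some $Z \in \Cy_n$ with $\eta(Z) \le e^{-\ve n}\lambda^{-n}m(Z)$. By Lemma~\ref{lem:count}, the $\eta$-measures of all these cylinders add up to at most $C\sum_nne^{-\ve n}<\infty$. This contradicts the Borel--Cantelli lemma.
\end{proof}

Since $\nu \in \G_f^H \subset \M_f^H$ and $\e(m,H) = -\log\lambda$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} prove \eqref{eq:var} and show that $\nu$ attains both suprema. \qed

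\section{A Bowen formula: Proof of Theorem~\ref{thm:bowen}}
\label{sec:bowen}

Write $P(t) = P_{\G_f^H}(\vf_t)$. Since $\chi_0 \le \chi \le \log M$ on $\M_f$, this function is continuous and strictly decreasing. On $[t_0,t_1]$ it equals $p_t + \log\lambda_t^H$, so $P(1)<0$. Also $p_{t_0} \ge (1-t_0)\chi_0>0$, so $P(t_0)>0$ when $h$ is small, by Proposition~\ref{prop:gap}. Thus $P$ has a unique zero $t^*$, and $D<t_0<t^*<1$.

The measure $\nu_{t^*}^H$ is supported on $\I^\infty$ and satisfies $h(\nu_{t^*}^H) = t^*\chi(\nu_{t^*}^H)$. By (F3), $\dim_H(\I^\infty) \ge t^*$.

Conversely, let $t \in (t^*,1]$. Lemma~\ref{lem:count} and \eqref{eq:mZ} give $\sum_{Z \in \Cy_n}|Z|^t \le Cne^{nP(t)}$, which is summable in $n$. For every $k$, the cylinders in $\bigcup_{n \ge k}\Cy_n$ cover $Y$, so $\dim_H(Y) \le t^*$. Up to a countable set, $\I^\infty \subset \NR\cup\bigcup_{k \ge 0}f^{-k}Y$. Taking preimages does not raise dimension, because $f^k$ is a local diffeomorphism off a finite set. Since $\dim_H(\NR) \le D<t^*$, we conclude that $\dim_H(\I^\infty) \le t^*$. \qed

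\section{Zero-hole limit: Proof of Theorem~\ref{thm:zero}}
\label{sec:zero}

Fix $t$, take $L=1$ and write $H=H_\ve$. In this section, constants may also depend on $z$ and $t$. By Proposition~\ref{prop:gap}, $\lambda \to 1$ and $c_H(\tg) \to 1$ as $\ve \to 0$. It therefore suffices to find the limit of $(1-\lambda)/\mu(H)$.

Let $\mu^* = \pi_*(e^{\beta\ell}\,\bm)$, where $\ell$ is the level in the tower. This is a finite measure on $I$ that does not depend on $H$. The functional $u \mapsto \int_{\pi^{-1}H}Tu \, d\bm$ has norm at most $C\mu^*(H)$ on $\B$. If $u$ vanishes on $\pi^{-1}H$, its value is $\int(u-\hT u) \, d\bm$. So it takes the value $1-\lambda$ at $\tg^H$. At $\hT^n\tg$ it takes the value $\mu(\I^n)-\mu(\I^{n+1})$, which equals $\mu(H\cap f^{-1}\I^n)$ by invariance. Applying it to \eqref{eq:gap} gives, for all $n \ge 1$,
\begin{equation}
\label{eq:key}
\lambda^{-n}\mu(H\cap f^{-1}\I^n) = c_H(\tg)(1-\lambda) + O\big(\sigma^n\mu^*(H)\big).
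\end{equation}

\subsection{The generic case}

For $\mu$-a.e.\ $z$, the ratio $\mu^*(H_\ve)/\mu(H_\ve)$ stays bounded as $\ve \to 0$, by the Lebesgue--Besicovitch differentiation theorem. Also $\mu$-a.e.\ $z$ is not periodic. For such $z$ and any fixed $n$, we have $H \subset f^{-1}\I^n$ once $\ve$ is small. Divide \eqref{eq:key} by $\mu(H)$, let $\ve \to 0$, and then let $n \to \infty$. This gives $(1-\lambda)/\mu(H) \to 1$.

\subsection{The periodic case}

Now take $n = \lceil\mu(H)^{-1/2}\rceil$. Then $n\mu(H) \to 0$, $\lambda^n \to 1$ and $\sigma^n = o(\mu(H))$. By \eqref{eq:key}, it is enough to show that
\begin{equation}
\label{eq:goal}
\frac{\mu(H\cap f^{-1}\I^n)}{\mu(H)} \to 1-e^{S_q\phi(z)} .
\end{equation}
We first prove this with $m$ in place of $\mu$.

By (F2), $z$ is repelling. Choose a small ball $U$ about $z$ on which $f^q$ is injective and expanding, with $f^jU\cap U=\emptyset$ for $0<j<q$. Let $\xi : U \to U$ be the inverse branch of $f^q$ that fixes $z$, and let $k$ be maximal with $H \subset \xi^kU$. Then $f^{kq}$ has bounded distortion on $H$, and $f^{kq}H$ contains a component of $\xi U\setminus\{z\}$. Hence $m(H) \asymp e^{kS_q\phi(z)}$ and $\ve \asymp |Df^q(z)|^{-k}$. That is,
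\begin{equation}
\label{eq:scale}
m(H) \asymp \ve^{s_t}.
\end{equation}
In particular $s_t>0$, as $m$ has no atoms.

The points of $\xi H \subset H$ return to $H$ at time $q$, and $m(\xi H)/m(H) \to e^{S_q\phi(z)}$ by conformality. A point $x \in H\setminus\xi H$ does not return up to time $kq$, because $|f^{jq}x-z|$ increases for $j \le k$. If it returns by time $n+1$, then $f^{kq}x \notin \I^n$. By bounded distortion and $m \le C\mu$, such points have $m$-measure at most
\[
Cm(H)\,m(I\setminus\I^n) \le Cm(H)(n+1)\mu(H) = o(m(H)).
\]
This proves \eqref{eq:goal} for $m$. The following lemma transfers it to $\mu$ and completes the proof of Theorem~\ref{thm:zero}.

\begin{lemma}
\label{lem:flat}
Under (P1) or (P2), there are numbers $b_\ve$ with $\int_H|g^0-b_\ve| \, dm = o(\mu(H))$. Hence $\mu(A)/\mu(H) - m(A)/m(H) \to 0$ as $\ve \to 0$, uniformly in $A \subset H$.
\end{lemma}

We use the Koebe principle for $C^2$ maps with non-flat critical points \cite[Theorem~IV.3.1]{MS}. Suppose that $f^j$ is a diffeomorphism on an interval $W$, that $J \subset W$, and that both components of $f^jW\setminus f^jJ$ have length at least $\rho|f^jJ|$. Then
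\[
\frac{Df^j(x)}{Df^j(y)} \le \Big(\frac{1+\rho}{\rho}\Big)^2\exp\Big(C\sum_{i<j}|f^iW|\Big) \qquad \text{for } x,y \in J .
\]

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Under (P1) the claim is immediate, since $m \le C\mu$. Assume (P2). Choose $\varsigma' \in (\varsigma,\alpha/s_t)$ and put $j = \lfloor|\log\ve|/\varsigma'\rfloor$. By exactness, each endpoint of $I$ is an iterated image of a critical point. So for a small fixed $\delta'>0$, the interval $V = (z-\delta'e^{-\varsigma j},z+\delta'e^{-\varsigma j})$ lies in $I$, and contains no critical value of $f^j$ and no point of $f^j(\partial I)$. Thus $f^j$ maps each component $W$ of $f^{-j}V$ diffeomorphically onto $V$.

Apply Lemma~\ref{lem:lift}(b) with $t=1$ and $u=\te$. It gives $|f^iW| \le Ce^{-\alpha(j-i)}|V|^r$, so $\sum_{i<j}|f^iW| \to 0$ uniformly in $W$. Also $\ve/|V| \to 0$. By the Koebe principle, the function $\psi_j = \Lp_\phi^j1$ satisfies $\sup_H\psi_j/\inf_H\psi_j \to 1$. By Lemma~\ref{lem:closed} applied to $\te$, and by \eqref{eq:scale},
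\[
|\psi_j-g^0|_1 \le Ce^{-\alpha j} \le C\ve^{\alpha/\varsigma'} = o(m(H)).
\]
So $b_\ve = \inf_H\psi_j$ satisfies $b_\ve m(H) \le C\mu(H)$ and has the required property.
\end{proof}

\end{document}
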